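\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\one}{\mathds{1}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\Rig}{\mathbf{RigDM}}
\newcommand{\MM}{\mathbf{MM}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cA}{\mathcal{A}}
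\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Rigid analytic motives of abelian type]{The motivic $t$-structure on rigid analytic motives of abelian type over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the motivic $t$-structure on the tensor triangulated category of rigid analytic motives generated by abelian varieties over a non-archimedean local field. The $\ell$-adic realizations are conservative on this category, and the Tate conjecture holds in it.

As a consequence, the ranks of all the rigid motivic cohomology groups of an abelian variety are read off from the poles of its local $L$-factors. The main input is the recently proved Tate conjecture for abelian varieties over finite fields.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $K$ be a field and $\DM^{\ab}(K)$ be the category of Voevodsky motives, with rational coefficients, generated by abelian varieties. This category should carry a $t$-structure whose heart is Tannakian and for which the realizations are exact. Conservativity of the realizations would be one consequence; the vanishing conjectures of Beilinson--Soul\'e and of Beauville would be two others.

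Conservativity was proved by Wildeshaus in characteristic zero \cite{Wild}. Over finite fields Ancona proved it for Chow motives of abelian type, and in a weak form for mixed ones \cite{Anc}. The case of finite fields is now completely understood, thanks to the following result. It combines a recent preprint \cite{OAI} with earlier work of Milne \cite{Mil99}; see \cite[Theorem 3.1]{Mil26} for an account.

\begin{theorem}\cite{OAI,Mil99}\label{tate intro}
Let $A$ be an abelian variety over $\mathbb{F}_q$. For every $n$, the order of the pole of $Z(A,t)$ at $t=q^{-n}$ is the rank of the group of cycles of codimension $n$ modulo numerical equivalence.
\end{theorem}

By results of Geisser and Kahn this implies that $\DM^{\ab}(\mathbb{F}_q)$ is semisimple, so that it contains no truly mixed object. Over a local or a global field the $t$-structure on $\DM^{\ab}(K)$ remains out of reach.

This paper deals with a local field, where we replace algebraic motives by Ayoub's rigid analytic ones. From now on $K$ is a finite extension of $\Q_p$ or of $\mathbb{F}_p((t))$, with residue field $k=\mathbb{F}_q$, and $\ell$ is a prime different from $p$. We write $\Rig(K)$ for the category of rigid analytic motives over $K$ with rational coefficients \cite{Ayo,AGV}.

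\begin{definition}\label{defab}
Let $\Rig^{\ab}(K)$ be the smallest thick subcategory of $\Rig(K)$ which is stable under tensor products and duals and which contains $M(A^{\an})$ for every abelian variety $A$ over a finite separable extension of $K$.
\end{definition}

No condition is imposed on the reduction of $A$.

\begin{theorem}\label{t intro}
The category $\Rig^{\ab}(K)$ has a bounded $t$-structure whose heart $\MM^{\ab}(K)$ is a Tannakian category over $\Q$. For every $\ell\neq p$ the realization $R_\ell$ is $t$-exact and conservative. For $M,N$ in the heart one has $\Hom(M,N[i])=0$ unless $i\in\{0,1\}$.
\end{theorem}

For algebraic cycles the Tate conjecture is false over $K$: two lifts of the same elliptic curve have isomorphic $\ell$-adic Tate modules and are in general not isogenous. It becomes true in the analytic setting.

\begin{theorem}\label{full intro}
For $M,N\in\MM^{\ab}(K)$ the realization induces an isomorphism
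\[\Hom(M,N)\otimes\Ql\cong\Hom_{\Gal(\bar K/K)}(R_\ell M,R_\ell N).\]
After extension of the coefficients to $\Qlb$, it identifies $\MM^{\ab}(K)$ with the category of $\Qlb$-representations of $\Gal(\bar K/K)$ on which Frobenius elements are semisimple with Weil numbers as eigenvalues.
\end{theorem}

The latter category thus has a form over $\Q$, of geometric origin and common to all $\ell$. One can also compute the rigid motivic cohomology groups
\[H^i(A^{\an},\Q(n))=\Hom(M(A^{\an}),\one(n)[i]).\]

\begin{theorem}\label{L intro}
Let $A$ be an abelian variety over $K$ and $L(H^j,s)$ be the local $L$-factor of $H^j(A_{\bar K},\Ql)$. Then
\[
\dim_\Q H^i(A^{\an},\Q(n))=
\begin{cases}
-\ord_{s=n}\,L(H^i,s)&\text{if } i\geq 2n,\\
-\ord_{s=i-n}\,L(H^{i-1},s)&\text{if } i<2n.
\end{cases}
\]
\end{theorem}

The second line has the same shape as the classical formula relating real Deligne cohomology to $\Gamma$-factors. Consani proposed a formula of this kind, for groups defined on a semistable model, and derived it from several conjectures \cite{Con}.

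The proofs rest on two ingredients. One is Theorem \ref{tate intro}, on which all our results depend. The other is the computation, due to Ayoub, Gallauer and Vezzani \cite{AGV}, of the morphisms between motives of good reduction. Binda, Gallauer and Vezzani used it to construct a weight structure and a monodromy operator on rigid motives \cite{BGV}. Our construction of the $t$-structure follows Levine's for Tate motives \cite{Lev}, and the relation between analytic Tate motives and the Weil--Deligne group appears in work of Scholze \cite{Sch}.

Given these ingredients the arguments are short, and their scope is limited. We do not prove the conservativity conjecture for general motives, nor do we construct a $t$-structure on the algebraic category $\DM^{\ab}(K)$.

\subsection*{Organization of the paper}
Sections \ref{finite} and \ref{rigid} collect what we need about motives over finite fields and about rigid motives. Section \ref{semistable} constructs the $t$-structure for semistable motives. In Section \ref{general} we descend it to $K$ and obtain Theorem \ref{t intro}. Theorems \ref{full intro} and \ref{L intro} are proved in Sections \ref{tate} and \ref{cohomology}.

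\section{Motives of abelian type over finite fields}\label{finite}

In this section $k$ is any finite field. We write $\DM^{\ab}(k)$ for the smallest thick subcategory of $\DM(k)$, stable under tensor products and duals, containing the motives of abelian varieties over finite extensions of $k$. Motives and realizations are covariant.

\begin{theorem}\label{classic}
Let $A$ be an abelian variety over $k$.
\begin{enumerate}
\item\label{kunneth} \cite{DM,Kun} There is a decomposition $M(A)=\bigoplus_i \mathrm{Sym}^i\mathfrak{h}_1(A)$, and every realization of the $i$-th summand is concentrated in degree $-i$. (This holds over any field.)
\item\label{cycles} \cite{Gei,Kahn} Rational and numerical equivalence agree on $A$, and the cycle class map
\[\CH^n(A)\otimes\Ql\longrightarrow H^{2n}(A_{\bar k},\Ql(n))^{\Gal(\bar k/k)}\]
is bijective.
\item\label{parshin} \cite{Gei,Kahn} One has $H^i(A,\Q(n))=0$ for $i\neq 2n$.
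\end{enumerate}
\end{theorem}

Parts (\ref{cycles}) and (\ref{parshin}) are proved in \cite{Kahn} for those abelian varieties which satisfy the Tate conjecture. By Theorem \ref{tate intro} all of them do.

\begin{corollary}\label{simple}
There is a set $\cS(k)$ of objects of $\DM^{\ab}(k)$ with the following properties.
\begin{enumerate}
\item\label{sum} Every object of $\DM^{\ab}(k)$ is a finite sum of shifts of objects of $\cS(k)$. Up to isomorphism, $\cS(k)$ contains $\one$ and is stable under Tate twists.
\item\label{schur} For $S,S'\in\cS(k)$ one has $\Hom(S,S'[i])=0$ unless $S=S'$ and $i=0$. The ring $\End(S)$ is a division algebra.
\item\label{real} For every $\ell\neq p$ the realization $R_\ell S$ is non zero and concentrated in degree $0$. Frobenius acts on it semisimply, and its eigenvalues are Weil numbers of a single weight $w(S)$.
\item\label{inv} The map $\Hom(\one,S)\otimes\Ql\to (R_\ell S)^{\Gal(\bar k/k)}$ is bijective.
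\end{enumerate}
\end{corollary}

\begin{proof}
Consider the Chow motives which are direct factors of sums of objects $M(A)(n)[2n]$, with $A$ an abelian variety over a finite extension of $k$. The product over $k$ of two such varieties is a disjoint union of varieties of the same kind. Hence these motives form a rigid tensor category. It is semisimple by Theorem \ref{classic}(\ref{cycles}) and Jannsen's theorem \cite{Jan}. By Theorem \ref{classic}(\ref{parshin}), any two of its objects satisfy $\Hom(P,P'[i])=0$ for $i\neq0$. It follows that the finite sums of shifts of its simple objects form a thick subcategory, which is then $\DM^{\ab}(k)$.

A simple object is a direct factor of some $\mathrm{Sym}^i\mathfrak{h}_1(A)(n)[2n]$. So its realizations are concentrated in one degree, which does not depend on $\ell$, and Frobenius is semisimple and pure on them. They are non zero by Theorem \ref{classic}(\ref{cycles}), applied to the identity. Choose one simple object in each isomorphism class and shift it into degree $0$. The resulting set has the required properties, the last one being again Theorem \ref{classic}(\ref{cycles}).
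\end{proof}

By a \emph{Weil number} for $\mathbb{F}_q$ we mean an algebraic number which is integral over $\Z[1/p]$ and whose complex absolute values are all equal to $q^{w/2}$, for some integer $w$. We will need the following consequence of Honda's theorem.

\begin{theorem}\label{honda}\cite[\S 2]{Mil94}
Let $\chi$ be a $\Qlb$-valued character of $\Gal(\bar k/k)$ sending Frobenius to a Weil number. There is a finite extension $k'/k$ such that the restriction of $\chi$ to $\Gal(\bar k/k')$ is a direct factor of $R_\ell S\otimes\Qlb$ for some $S\in\cS(k')$.
\end{theorem}

\section{Rigid analytic motives}\label{rigid}

We list here the properties of $\Rig(K)$ that will be used. It is a pseudo-abelian tensor triangulated category. Each smooth rigid variety $X$ has a motive $M(X)$, the motive of the closed unit disc is $\one$, and admissible open covers give Mayer--Vietoris triangles. Analytification is a tensor triangulated functor $\DM(K)\to\Rig(K)$.

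Write $G_K=\Gal(\bar K/K)$, $I_K$ for the inertia group, $K^{\nr}$ for the maximal unramified extension and $F$ for the geometric Frobenius in $G_K/I_K$.

\begin{theorem}\label{rigidfacts}
The following holds.
\begin{enumerate}
\item\label{descent} \cite[\S 2]{AGV} Let $L/K$ be a finite Galois extension. Base change induces an isomorphism
\[\Hom(M,N)\cong\Hom(M_L,N_L)^{\Gal(L/K)}.\]
It has a left adjoint, which sends the motive of a variety over $L$ to the motive of the same variety seen over $K$.
\item\label{xi} \cite[\S 3.1]{AGV} There is a tensor triangulated functor
\[\xi:\DM(k)\longrightarrow\Rig(K),\]
compatible with finite extensions of $K$. It sends the motive of the special fibre of a smooth formal scheme to the motive of its generic fibre.
\item\label{homs} \cite[Theorems 3.3.3 and 3.8.1]{AGV}, \cite[\S 4]{BGV} For geometric motives $M,N$ over $k$ there is an isomorphism
\[\Hom(\xi M,\xi N)\cong\Hom(M,N)\oplus\Hom(M,N(-1)[-1]),\]
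in which the inclusion of the first summand is given by $\xi$.
\item\label{realization} \cite{BV}, \cite[\S 2.10]{AGV} There is a tensor triangulated functor $R_\ell$ from the compact objects of $\Rig(K)$ to $D^b_c(K,\Ql)$, compatible with base change and with analytification. The functor $R_\ell\circ\xi$ is the $\ell$-adic realization over $k$ followed by inflation along $G_K\to\Gal(\bar k/k)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{ext}
Let $S,S'\in\cS(k)$.
\begin{enumerate}
\item\label{ext0} Any morphism $\xi S\to\xi S'$ is zero or invertible.
\item\label{ext1} One has $\Hom(\xi S,\xi S'[1])\cong\Hom(S,S'(-1))$. In particular this group vanishes unless $S'\cong S(1)$.
\item\label{ext2} One has $\Hom(\xi S,\xi S'[i])=0$ for $i\neq0,1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{rigidfacts}(\ref{homs}) to $M=S$ and $N=S'[i]$, and use Corollary \ref{simple}(\ref{schur}).
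\end{proof}

\section{Semistable motives}\label{semistable}

Let $\cT(K)$ be the strictly full triangulated subcategory of $\Rig(K)$ generated by the objects $\xi S$ with $S\in\cS(k)$. Let $\cA(K)$ be the smallest strictly full subcategory containing $0$ and these objects and stable under extensions. By Corollary \ref{simple}(\ref{sum}), $\cT(K)$ contains $\xi\DM^{\ab}(k)$. Hence it is stable under tensor products and duals, and base change sends it into $\cT(L)$ for any finite separable extension $L/K$.

\begin{proposition}\label{tsemistable}
The following holds.
\begin{enumerate}
\item\label{heart} The category $\cA(K)$ is the heart of a bounded $t$-structure on $\cT(K)$.
\item\label{exact} For every $\ell\neq p$ the functor $R_\ell$ is $t$-exact and conservative on $\cT(K)$.
\item\label{split} Every $M\in\cT(K)$ is isomorphic to $\bigoplus_i \mathcal{H}^i(M)[-i]$. The ring homomorphism $\End(M)\to\prod_i\End(\mathcal{H}^i(M))$ is surjective, with nilpotent kernel.
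\item\label{thick} The subcategory $\cT(K)$ is thick in $\Rig(K)$.
\item\label{frob} For $M\in\cA(K)$, any lift of $F$ to $G_K$ acts on $R_\ell M$ semisimply, with Weil numbers as eigenvalues.
\end{enumerate}
\end{proposition}

\begin{proof}
For two classes of objects $\mathcal{X}$ and $\mathcal{Y}$, write $\mathcal{X}*\mathcal{Y}$ for the class of those $E$ which sit in a triangle $X\to E\to Y\to X[1]$ with $X\in\mathcal{X}$ and $Y\in\mathcal{Y}$. This operation is associative \cite[1.3.10]{BBD}. Every object $M$ of $\cT(K)$ belongs to a class
\[\xi S_1[a_1]*\cdots*\xi S_r[a_r].\]
Suppose that $a_j<a_{j+1}$. An object of $\xi S_j[a_j]*\xi S_{j+1}[a_{j+1}]$ is determined by an element of
\[\Hom(\xi S_{j+1},\xi S_j[a_j-a_{j+1}+1]).\]
The shift is at most $0$, so by Corollary \ref{ext} this element is zero or invertible. In the first case the two factors can be exchanged, and in the second they can both be removed. After finitely many such steps the sequence $(a_j)$ is non-increasing. Thus
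\[M\in\cA(K)[b]*\cA(K)[b-1]*\cdots*\cA(K)[a]\]
for some $a\leq b$. Moreover, by Corollary \ref{ext}(\ref{ext2}) and d\'evissage,
\begin{equation}\label{vanishing}
\Hom(M,N[i])=0\qquad\text{for } M,N\in\cA(K)\text{ and } i\neq0,1.
\end{equation}
Let $\cT^{\leq0}$ and $\cT^{\geq0}$ be generated under extensions by the $\cA(K)[i]$ with $i\geq0$ and $i\leq0$ respectively. The last two displays give the axioms of a bounded $t$-structure. They also show that all cohomology objects lie in $\cA(K)$, which proves (\ref{heart}).

By Corollary \ref{simple}(\ref{real}) and Theorem \ref{rigidfacts}(\ref{realization}), each $R_\ell\xi S$ is non zero and concentrated in degree $0$. The same is then true for every non zero object of $\cA(K)$. As the $t$-structure is bounded, (\ref{exact}) follows.

By (\ref{vanishing}) the connecting morphisms of the truncation triangles vanish, which gives the decomposition in (\ref{split}). With respect to it, endomorphisms of $M$ are triangular matrices and the homomorphism in (\ref{split}) takes the diagonal. This proves (\ref{split}).

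Two idempotents which agree modulo a nilpotent ideal are conjugate. So any idempotent of $M$ is conjugate to a diagonal one, and the latter splits because $\cA(K)$ is abelian. This proves (\ref{thick}).

Finally let $M\in\xi S_1*\cdots*\xi S_r$. By Corollary \ref{ext}(\ref{ext1}), an extension of $\xi S_{j+1}$ by $\xi S_j$ splits as soon as $w(S_j)\geq w(S_{j+1})$. We can therefore order the factors by increasing weight, and those of a given weight contribute their direct sum. So $R_\ell M$ has a $G_K$-stable filtration such that Frobenius is semisimple on each graded piece and has no common eigenvalue on two different pieces. This proves (\ref{frob}).
\end{proof}

\begin{proposition}\label{potential}
For every $M\in\Rig^{\ab}(K)$ there is a finite Galois extension $L/K$ such that $M_L\in\cT(L)$. Conversely $\cT(K)\subset\Rig^{\ab}(K)$.
\end{proposition}

\begin{proof}
By Proposition \ref{tsemistable}(\ref{thick}), the objects of $\Rig^{\ab}(K)$ having the first property form a thick subcategory stable under tensor products and duals. For an abelian variety $A$, the motive $\mathfrak{h}_1(A)$ is a direct factor of the motive of a curve. By Theorem \ref{classic}(\ref{kunneth}), it is then enough to treat $M(C^{\an})$ for a smooth, projective and geometrically connected curve $C$.

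After a finite separable extension $L$, the curve $C$ has a semistable model whose special fibre has smooth and geometrically connected components $C_1,\ldots,C_r$ and rational nodes. We use the analytic description of such a curve \cite{BL}. The tube of a node is an open annulus $\{|\pi|<|t|<1\}$. Enlarging $L$, we may assume that $|\pi|^{1/2}\in|L^{\times}|$ for all nodes.

Cut each of these annuli along its middle circle $\{|t|=|\pi|^{1/2}\}$. We get an admissible cover of $C^{\an}_L$ by quasi-compact open subsets $U_1,\ldots,U_r$. The double intersections are disjoint unions of circles and the triple intersections are empty. Now glue a closed disc to $U_i$ along each of its boundary circles, so that each half annulus is completed to an open unit disc. The result is a proper curve $Y_i$ with good reduction $C_i$.

The motive of a circle is $\xi M(\mathbb{G}_m)$, that of a closed disc is $\one$, and $M(Y_i)=\xi M(C_i)$. All of them belong to $\cT(L)$. By Mayer--Vietoris on $Y_i$ we get $M(U_i)\in\cT(L)$. By Mayer--Vietoris on $C_L^{\an}$ we get $M(C_L^{\an})\in\cT(L)$.

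For the converse, note that $\DM^{\ab}(k)$ is generated by the smooth projective curves over finite extensions of $k$. Such a curve lifts to the ring of integers of an unramified extension of $K$, and $\xi$ sends its motive to that of the generic fibre of the lift. The latter is a sum of Artin--Tate motives and of the $\mathfrak{h}_1$ of a Jacobian.
\end{proof}

\section{The $t$-structure and conservativity}\label{general}

We can now prove Theorem \ref{t intro}.

\begin{definition}
Let $\MM^{\ab}(K)$ be the full subcategory of those $M\in\Rig^{\ab}(K)$ such that $R_\ell M$ is concentrated in degree $0$.
\end{definition}

If $L$ is as in Proposition \ref{potential}, this condition is equivalent to $M_L\in\cA(L)$, by Proposition \ref{tsemistable}(\ref{exact}). In particular it does not depend on $\ell$.

\begin{theorem}\label{main}
The following holds.
\begin{enumerate}
\item\label{mainvan} For $M,N\in\MM^{\ab}(K)$ one has $\Hom(M,N[i])=0$ unless $i\in\{0,1\}$.
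\item\label{mainsplit} Every object of $\Rig^{\ab}(K)$ is a finite sum of shifts of objects of $\MM^{\ab}(K)$.
\item\label{maint} The category $\MM^{\ab}(K)$ is the heart of a bounded $t$-structure on $\Rig^{\ab}(K)$, and every $R_\ell$ is $t$-exact and conservative.
\item\label{maintann} The category $\MM^{\ab}(K)$ is Tannakian over $\Q$, and every $R_\ell$ is a fibre functor on it.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (\ref{mainvan}) follows from (\ref{vanishing}) and Theorem \ref{rigidfacts}(\ref{descent}).

For (\ref{mainsplit}), take $M$ and a Galois extension $L/K$, with group $G$, such that $M_L\in\cT(L)$. Put $E=\End(M_L)$, so that $E^G=\End(M)$. Let $J\subset E$ be the ideal of the endomorphisms which act by zero on the cohomology of $R_\ell M$. The functor $R_\ell$ is exact and faithful on $\cA(L)$, so $J$ is the kernel appearing in Proposition \ref{tsemistable}(\ref{split}). Hence $J$ is nilpotent, and $E/J$ contains the projectors $e_i$ onto the groups $H^i(R_\ell M)$.

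The group $G$ preserves $J$. It acts on $E/J$ through conjugation by $G_K$ on the cohomology of $R_\ell M$, so it fixes each $e_i$. As $G$ is finite, the map $E^G\to(E/J)^G$ is surjective, and its kernel is nilpotent. The $e_i$ therefore lift to orthogonal idempotents of $\End(M)$ whose sum is the identity. The image of the $i$-th one belongs to $\MM^{\ab}(K)[-i]$.

For (\ref{maint}), take as non-positive objects the finite sums of objects $M[i]$ with $M\in\MM^{\ab}(K)$ and $i\geq0$, and as non-negative objects those with $i\leq 0$. Orthogonality follows from (\ref{mainvan}) and the truncation triangles are given by (\ref{mainsplit}). The $t$-exactness of $R_\ell$ holds by definition. If $R_\ell M=0$, then $M_L=0$ by Proposition \ref{tsemistable}(\ref{exact}). Hence $\End(M)=\End(M_L)^G=0$ and $M=0$. Applying this to cones gives conservativity.

Since $R_\ell$ is a tensor functor, the heart is stable under tensor products and duals. It is thus a rigid abelian tensor category. We have $\End(\one)=\Q$ by Theorem \ref{rigidfacts}(\ref{homs}), and $R_\ell$ is exact and faithful by (\ref{maint}). This proves (\ref{maintann}).
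\end{proof}

\section{The Tate conjecture}\label{tate}

In this section we prove Theorem \ref{full intro}. We start with a statement on the whole triangulated category.

\begin{theorem}\label{tatederived}
For every $M\in\Rig^{\ab}(K)$ and every integer $i$, the realization induces an isomorphism
\[\Hom(\one,M[i])\otimes\Ql\longrightarrow H^i(K^{\nr},R_\ell M)^{F}.\]
\end{theorem}

\begin{proof}
For a finite Galois extension $L/K$, each side is obtained from the corresponding group over $L$ by taking invariants under $\Gal(L/K)$. By Proposition \ref{potential} we can then suppose that $M\in\cT(K)$.

Let $\Phi^i(M)$ be the generalized eigenspace of $F$ for the eigenvalue $1$ in the finite dimensional space $H^i(K^{\nr},R_\ell M)$. The $\Phi^i$ form a cohomological functor. It is enough to show that
\begin{equation}\label{comparison}
\Hom(\one,M[i])\otimes\Ql\longrightarrow\Phi^i(M)
\end{equation}
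is bijective for all $i$: as its image is fixed by $F$, the space $\Phi^i(M)$ will then be the space of invariants. By the five lemma we can suppose that $M=\xi S$ with $S\in\cS(k)$.

The representation $V=R_\ell S$ is unramified. Its cohomology over $K^{\nr}$ is therefore $V$ in degree $0$, $V(-1)$ in degree $1$ and zero otherwise. By Corollary \ref{simple}(\ref{real}) and (\ref{inv}) we get
\[\Phi^0(M)\cong\Hom(\one,S)\otimes\Ql,\qquad\Phi^1(M)\cong\Hom(\one,S(-1))\otimes\Ql.\]
Comparing with Corollary \ref{ext}, we see that both sides of (\ref{comparison}) vanish except in two cases, where both have dimension one. The first is $S=\one$ and $i=0$, which is clear. The second is $S=\one(1)$ and $i=1$. Here a uniformizer $\varpi$ defines a morphism $\one\to\one(1)[1]$ in $\DM(K)$. The realization of its analytification is the Kummer class of $\varpi$, which is non zero in $H^1(K^{\nr},\Ql(1))$. So (\ref{comparison}) is bijective in this case too.
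\end{proof}

\begin{corollary}\label{full}
For $M,N\in\MM^{\ab}(K)$ the map
\[\Hom(M,N)\otimes\Ql\longrightarrow\Hom_{G_K}(R_\ell M,R_\ell N)\]
is bijective.
\end{corollary}

\begin{proof}
Apply the theorem to $M^{\vee}\otimes N$ and $i=0$.
\end{proof}

Write $\MM^{\ab}(K)_{\Qlb}$ for the pseudo-abelian envelope of the category obtained by tensoring the morphisms of $\MM^{\ab}(K)$ with $\Qlb$. Let $\mathcal{W}$ be the category of continuous finite dimensional $\Qlb$-representations of $G_K$ on which the lifts of $F$ are semisimple with Weil numbers as eigenvalues.

\begin{proposition}\label{image}
The functor $R_\ell$ induces an equivalence between $\MM^{\ab}(K)_{\Qlb}$ and $\mathcal{W}$.
\end{proposition}

\begin{proof}
The conditions defining $\mathcal{W}$ can be checked after a finite extension of $K$. So $R_\ell$ takes values in $\mathcal{W}$, by Propositions \ref{potential} and \ref{tsemistable}(\ref{frob}). It is fully faithful by Corollary \ref{full}. In particular its essential image is stable under direct sums, direct factors and tensor products.

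By the classification of Frobenius-semisimple representations \cite[(4.1.5)]{Tate}, an indecomposable object of $\mathcal{W}$ has the form
\[\rho\otimes\mathrm{Sym}^m V_\ell(E),\]
where $E$ is a fixed Tate elliptic curve and $\rho$ is an irreducible object of $\mathcal{W}$ on which $I_K$ has finite image. The second factor is in the essential image, so it remains to treat $\rho$.

For a suitable finite Galois extension $L/K$, the restriction of $\rho$ to $G_L$ contains an unramified character $\chi$ sending Frobenius to a Weil number. Enlarging $L$, we can suppose by Theorem \ref{honda} that $\chi$ is a direct factor of the realization of some $\xi S\in\cT(L)$. By Proposition \ref{potential}, $\xi S$ belongs to $\Rig^{\ab}(L)$.

The left adjoint of base change sends $\Rig^{\ab}(L)$ into $\Rig^{\ab}(K)$, as one checks on the generators $M(A^{\an})(n)$, and it realizes to induction. Hence $\mathrm{Ind}_{G_L}^{G_K}\chi$ is in the essential image. This representation is semisimple, and it contains $\rho$ by Frobenius reciprocity.
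\end{proof}

\section{Motivic cohomology of abelian varieties}\label{cohomology}

Fix an abelian variety $A$ over $K$ and put $H^j=H^j(A_{\bar K},\Ql)$. Its local $L$-factor is
\[L(H^j,s)=\det\bigl(1-q^{-s}F\mid (H^j)^{I_K}\bigr)^{-1}.\]

\begin{theorem}\label{grothendieck}\cite[Expos\'e IX]{SGA7}
The weights of $F$ are at most $j$ on the invariants $(H^j)^{I_K}$, and at least $j$ on the coinvariants $(H^j)_{I_K}$.
\end{theorem}

Indeed, the monodromy filtration on $H^1$ is the shifted weight filtration by \emph{loc.\ cit.}, and this property passes to $H^j=\bigwedge^jH^1$.

\begin{theorem}\label{motiviccohomology}
The realization induces isomorphisms
\[
H^i(A^{\an},\Q(n))\otimes\Ql\cong
\begin{cases}
H^i(n)^{G_K}&\text{if } i\geq2n,\\
H^1(K,H^{i-1}(n))&\text{if } i<2n.
\end{cases}
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{tatederived} to each summand of $M(A^{\an})^{\vee}(n)$ in the decomposition of Theorem \ref{classic}(\ref{kunneth}). For an $\ell$-adic representation $V$, the cohomology of $I_K$ is $V^{I_K}$ in degree $0$, $V_{I_K}(-1)$ in degree $1$ and zero otherwise. We obtain
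\begin{equation}\label{twoterms}
H^i(A^{\an},\Q(n))\otimes\Ql\cong H^i(n)^{G_K}\oplus\bigl(H^{i-1}(n-1)_{I_K}\bigr)^F.
\end{equation}
By Theorem \ref{grothendieck}, the weights of $H^i(n)^{I_K}$ are at most $i-2n$, and those of $H^{i-1}(n-1)_{I_K}$ are at least $i+1-2n$. So the first summand vanishes if $i<2n$ and the second vanishes if $i\geq2n$.

When $i<2n$ the weights of $H^{i-1}(n)^{I_K}$ are negative. The inflation-restriction sequence then identifies the second summand with $H^1(K,H^{i-1}(n))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L intro}]
Frobenius is semisimple on $H^j$, so the order of the pole of $L(H^j,s)$ at an integer $m$ is the dimension of $H^j(m)^{G_K}$. This settles the case $i\geq2n$.

A polarization identifies the dual of $H^{i-1}$ with $H^{i-1}(i-1)$. Hence the second summand of (\ref{twoterms}) is dual to $H^{i-1}(i-n)^{G_K}$. This settles the case $i<2n$.
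\end{proof}

The analogues of the conjectures of Beilinson--Soul\'e and of Beauville follow at once.

\begin{corollary}\label{conjectures}
For every abelian variety $A$ over $K$ the following holds.
\begin{enumerate}
\item\label{BS} The groups $H^i(A^{\an},\Q(n))$ are finite dimensional. They vanish if $n<0$ or if $i<n$.
\item\label{beauville} The group $H^{2n}(A^{\an},\Q(n))$ is a $\Q$-structure on $H^{2n}(n)^{G_K}$, simultaneously for all $\ell\neq p$. In particular it injects into cohomology, and multiplication by $m$ on $A$ acts on it by $m^{2n}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The eigenvalues of $F$ on $(H^j)^{I_K}$ are algebraic integers, so $L(H^j,s)$ has no pole at a negative integer. If $n<0$ or $i<n$, then the integer at which the order is taken in Theorem \ref{L intro} is negative. This gives (\ref{BS}). Part (\ref{beauville}) is the case $i=2n$ of Theorem \ref{motiviccohomology}.
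\end{proof}

\begin{remark}
Analytification is neither full nor faithful. It is not full because of the two lifts of an elliptic curve mentioned in the Introduction. It is not faithful because it sends $\Hom(\one,\one(1)[1])=K^{\times}\otimes\Q$ onto a space of dimension one. For this reason Corollary \ref{conjectures} does not imply the corresponding conjectures for the algebraic motivic cohomology of $A$.
\end{remark}

\end{document}
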